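\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{translation}[thm]{Translation}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\LG}{\mathbf{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gfin}{\mathcal{G}_{\mathrm{fin}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\act}{\textsc{Ag}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\EEXP}{\mathsf{2EXP}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\fix}{\mathsf{fx}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\mV}{\mathit{mV}}
\newcommand{\tr}{\mathsf{F}}
\newcommand{\true}{\mathtt{tt}}
\newcommand{\false}{\mathtt{ff}}
\newcommand{\diam}[1]{\langle #1\rangle}
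\newcommand{\trueset}[1]{\llbracket #1\rrbracket}
\newcommand{\safe}{\rightsquigarrow}

\title{Satisfiability for modal logic with recursion\\ via ranks and tokens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns multi-agent modal logics with fixed-point operators, where each agent may have any combination of the frame conditions $D$, $T$, $B$, $4$, and $5$. Aceto, Achilleos, Anastasiadi, Francalanza, and Ing\'olfsd\'ottir proved that satisfiability for all these logics is in $\EEXP$. We give a short proof of the stronger statement that it is in $\EXP$. We trade the frame conditions for converse modalities, and then decide satisfiability by a finite game on the relative order of fixed-point ranks. The proof uses no tableaux, no two-way automata, and no determinization theorem.
\end{abstract}

\section{Introduction}

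We study the logics that result from interpreting the multi-modal $\mu$-calculus~\cite{Kozen} over frames in which each agent's relation may be required to be serial, reflexive, symmetric, transitive, or euclidean. They combine the usual logics of knowledge and belief with recursion. The main theorem of Aceto et al.~\cite{AAAFI} states that satisfiability is in $\EEXP$ for every logic in this family. We give a simpler proof, which also lowers the bound to $\EXP$ (Theorem~\ref{thm:main}).

The difficult conditions are symmetry and euclidicity. With them the finite-model property can fail~\cite{DL}, and the evaluation of a formula can travel both up and down a tree-like model. One must then make sure that no such journey unfolds a least fixed point forever. In~\cite{AAAFI}, this is done by proving a tableau system sound and complete, describing its open branches by an exponentially large formula that pieces together the detours of each journey, and applying the decision procedure for the $\mu$-calculus.

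Our method is to record only how the ordinal ranks of formulas \emph{compare} at neighbouring states. It rests on two observations.
\begin{enumerate}
\item Comparisons along the edges of a tree can always be realized by rational numbers. A journey that unfolds a least fixed point forever then has decreasing rank, so it visits each node only finitely often and escapes along a branch. Detours need no bookkeeping.
\item A decreasing sequence along a branch can be followed greedily, by always moving to the largest available value that is not above the current one. Polynomially many tokens therefore suffice to detect such a sequence, and no automaton has to be determinized.
\end{enumerate}
The result is a Streett game of exponential size. We take two standard facts from the literature: the game semantics of fixed points, and the algorithm for finite Streett games. We do not assume that the $\mu$-calculus, with or without converse, is decidable.

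Section~\ref{sec:background} defines the logics, reviews earlier work, and states these two facts. Section~\ref{sec:translation} removes the frame conditions. Section~\ref{sec:ranks} presents the game and derives the upper bound, and Section~\ref{sec:conclusions} concludes.

\section{Definitions and Background}\label{sec:background}

\subsection{The Logics}

Fix a finite set $\act$ of agents. A \emph{direction} is an agent $\alpha$ or its converse $\bar\alpha$, and we set $\bar{\bar\alpha}=\alpha$.

\begin{defi}
\emph{Two-way formulas} are given by the grammar
\[
\varphi ::= p \mid \neg p \mid \true \mid \false \mid X \mid \varphi\land\varphi \mid \varphi\lor\varphi \mid \diam{d}\varphi \mid [d]\varphi \mid \mu X.\varphi \mid \nu X.\varphi ,
\]
where $p$ is a propositional variable, $X$ a recursion variable, and $d$ a direction. A formula is \emph{one-way} if all its directions are agents.
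\end{defi}

Input formulas are closed, and each recursion variable $X$ is bound by a unique subformula $\fix(X)$, which may occur several times. We write $\sub(\varphi)$ for the set of subformulas of $\varphi$ and $|\varphi|$ for its cardinality. Formulas are stored with equal subformulas shared.

A \emph{model} $\M=(W,R,V)$ consists of a nonempty set of states $W$, a relation $R_\alpha\subseteq W^2$ for each agent, and a set $V(w)$ of propositional variables for each state. We let $R_{\bar\alpha}$ be the converse of $R_\alpha$. The set $\trueset{\psi,\rho}_\M$ of states that satisfy $\psi$ in the environment $\rho$ is defined as usual: $\diam d$ and $[d]$ quantify over $R_d$-successors, and $\mu$ and $\nu$ denote least and greatest fixed points. A formula is \emph{satisfiable} if it is true at some state of some model.

A \emph{logic} $\LG$ assigns to each agent $\alpha$ a set $\LG(\alpha)$ of conditions among $D$ (serial), $T$ (reflexive), $B$ (symmetric), $4$ (transitive), and $5$ (euclidean: $uRv$ and $uRw$ imply $vRw$). In an \emph{$\LG$-model}, each $R_\alpha$ satisfies the conditions in $\LG(\alpha)$. The \emph{$\LG$-satisfiability} problem asks whether a given one-way formula is true at some state of some $\LG$-model.

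\subsection{Known Results}

Satisfiability for the $\mu$-calculus is $\EXP$-complete~\cite{FL,EJ99}. The standard algorithms determinize an automaton that follows the unfolding of fixed points; see~\cite{HP} for a survey. Vardi~\cite{Vardi} extended the upper bound to two-way formulas. His proof passes through two-way alternating tree automata, annotates their strategies with summaries of detours, and converts them to one-way automata, again by determinization. Such summaries reappear as the trace atoms of~\cite{KV}.

Describing frame conditions by regular expressions with converse is a known method, developed for logics without recursion by Demri and de Nivelle~\cite{DN}. Section~\ref{sec:translation} applies it in the presence of fixed points. That section and Vardi's theorem together would already give the $\EXP$ bound, but the difficulty would then lie in the citation. Section~\ref{sec:ranks} replaces Vardi's construction with a direct argument.

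That argument has several precedents. Ordinal ranks go back to the signatures of Streett and Emerson~\cite{SE}. Order constraints between ordinal variables were used in proof systems by Dam and Gurov~\cite{DG} and, closest to our setting, by Afshari et al.~\cite{AELMV} for the two-way $\mu$-calculus. Replacing values by their order type is standard for constraint logics and register games~\cite{DD,EFK}; in~\cite{EFK}, infinite decreasing chains are detected by determinizing an automaton. Giving precedence to one of several merging runs is the usual way to handle limit-deterministic automata~\cite{EKRS}, and it has been applied to the weakly aconjunctive fragment of the $\mu$-calculus~\cite{HSD}. Our contribution is to combine these ideas through the two observations of the introduction, which make that simple device sufficient for all two-way formulas.

\subsection{Background on Games}

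In all our games, a player who has to move and cannot loses.

The \emph{evaluation game} for $\M$ and $\varphi$ has positions $(w,\psi)\in W\times\sub(\varphi)$. Verifier moves from $(w,\psi_1\lor\psi_2)$ to some $(w,\psi_i)$, and from $(w,\diam d\chi)$ to some $(v,\chi)$ with $wR_dv$. Refuter moves in the same way at conjunctions and boxes. From $(w,\mu X.\chi)$ or $(w,\nu X.\chi)$ the play continues at $(w,\chi)$, and from $(w,X)$ it continues at $(w,\fix(X))$. At a literal or a constant the play ends, and Verifier wins if that formula is true at $w$. She loses an infinite play exactly when, for some least-fixed-point variable $X$, the play visits $X$ infinitely often and eventually stays within $\sub(\fix(X))$. This is the usual parity condition: the outermost variable that is unfolded infinitely often decides the play.

\begin{thm}[\cite{SE,EJ91}; see also \cite{Venema}]\label{thm:evaluation}
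For every model $\M$, finite or infinite, $(\M,w)\models\varphi$ if and only if Verifier has a winning strategy from $(w,\varphi)$. In that case she has a positional one, that is, one that depends only on the current position.
\end{thm}

The theorem applies to two-way formulas as it stands, since each $R_{\bar\alpha}$ is just one more relation.

A \emph{Streett game} is a two-player game on a finite graph with $k$ pairs $(F_i,G_i)$ of sets of positions. The first player wins an infinite play if, for every $i$, the play visits $G_i$ infinitely often whenever it visits $F_i$ infinitely often.

\begin{thm}[\cite{EJ99,PP}]\label{thm:streett}
The winner from a given position of a Streett game with $N$ positions and $k\geq1$ pairs can be computed in time $(Nk)^{O(k)}$.
\end{thm}

Positions without moves can be given a move to a winning or a losing sink, so they do not affect this bound.

\section{Frame Conditions Through Translations}\label{sec:translation}

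We reduce $\LG$-satisfiability to the satisfiability of two-way formulas over arbitrary models.

\subsection{Seriality}

We treat $D$ with an invariant, as in~\cite{AAAFI}. Let $\LG'$ be $\LG$ with $D$ deleted, and let
\[
\varphi'=\varphi\land\nu Z.\Big(\bigwedge_{\alpha:\,D\in\LG(\alpha)}\diam\alpha\true\ \land\bigwedge_{\alpha\in\act}[\alpha]Z\Big).
\]
An $\LG$-model of $\varphi$ is an $\LG'$-model of $\varphi'$. Conversely, if $\varphi'$ holds at a state $w$ of an $\LG'$-model, restrict the model to the states reachable from $w$. This preserves $T$, $B$, $4$, $5$, and the truth of one-way formulas at $w$, and the required relations become serial. For the rest of this section we may therefore assume that no agent has condition $D$.

\subsection{The Other Conditions}

A \emph{program} is a regular expression over directions. In a model it denotes a relation: $d$ denotes $R_d$, the empty word $1$ denotes the identity, and concatenation denotes composition from left to right.

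Fix an agent $\alpha$. Let $a$ be the union of $\alpha$, of $1$ if $T\in\LG(\alpha)$, and of $\bar\alpha$ if $B\in\LG(\alpha)$. Let $\bar a$ be its converse, obtained by exchanging $\alpha$ and $\bar\alpha$, and let $s=a\cup\bar a$. Define
\[
\pi_\alpha=
\begin{cases}
a & \text{if $\LG(\alpha)$ has neither $4$ nor $5$,}\\
a\,a^* & \text{if it has $4$ but not $5$,}\\
a\cup\bar a\,s^*a & \text{if it has $5$ but not $4$,}\\
s^*a & \text{if it has both.}
\end{cases}
\]
Let $\M^\LG$ be the model that results from $\M$ by replacing each $R_\alpha$ with the relation denoted by $\pi_\alpha$.

\begin{lem}\label{lem:programs}
For every model $\M$, the model $\M^\LG$ is an $\LG$-model. If $\M$ is an $\LG$-model, then $\M^\LG=\M$.
\end{lem}

\begin{proof}
We identify programs with the relations they denote. In every case, $a\subseteq\pi_\alpha\subseteq s^*a$. If $\alpha$ has $T$, then $a$ is reflexive, and so is $\pi_\alpha$. If $\alpha$ has $B$, then $a=\bar a=s$, so $\pi_\alpha$ is $a$ or $aa^*$, and both are symmetric. If $\alpha$ has $4$, then $\pi_\alpha$ is $aa^*$ or $s^*a$, and both are transitive. If $\alpha$ has $5$, then
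$\overline{\pi_\alpha}\,\pi_\alpha\subseteq\bar a\,s^*s^*a=\bar a\,s^*a\subseteq\pi_\alpha$,
which says that $\pi_\alpha$ is euclidean.

Now let $\M$ be an $\LG$-model. Then $a=R_\alpha$, and it remains to show that $\pi_\alpha\subseteq a$. Condition $4$ gives $aa\subseteq a$, and hence $aa^*\subseteq a$. Conditions $4$ and $5$ together give $sa\subseteq a$, and hence $s^*a\subseteq a$. Condition $5$ alone gives $\bar aa\subseteq a$ and, by taking converses, $\bar aa\subseteq\bar a$. A word over $\{a,\bar a\}$ that starts with $\bar a$ and ends with $a$ has a factor $\bar aa$. If the word has more than two letters, replace this factor by $a$ when it is at the end, and by $\bar a$ otherwise. The new word is shorter, has the same form, and denotes a relation that includes the old one. By induction, $\bar a\,s^*a\subseteq\bar aa\subseteq a$.
\end{proof}

We use the standard abbreviations
\[
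[1]\psi=\psi,\quad
[\pi\cup\pi']\psi=[\pi]\psi\land[\pi']\psi,\quad
[\pi\pi']\psi=[\pi][\pi']\psi,\quad
[\pi^*]\psi=\nu Z.(\psi\land[\pi]Z),
\]
where $Z$ is fresh, and their duals for $\diam\pi$, with $\lor$ and $\mu$. They express the box and the diamond of the relation denoted by the program.

\begin{translation}
The map $\tr$ is defined by $\tr([\alpha]\psi)=[\pi_\alpha]\tr(\psi)$ and $\tr(\diam\alpha\psi)=\diam{\pi_\alpha}\tr(\psi)$, and it commutes with all other operators.
\end{translation}

Each subformula is translated once and contributes a bounded number of new subformulas. Thus $|\tr(\varphi)|=O(|\varphi|)$, and each variable still has a unique binder.

\begin{thm}\label{thm:translation}
A one-way formula $\varphi$ is $\LG$-satisfiable if and only if $\tr(\varphi)$ is satisfiable.
\end{thm}

\begin{proof}
By induction on $\psi$, we have $\trueset{\tr(\psi),\rho}_\M=\trueset{\psi,\rho}_{\M^\LG}$ for all $\M$ and $\rho$. By Lemma~\ref{lem:programs}, the models of the form $\M^\LG$ are exactly the $\LG$-models.
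\end{proof}

\section{Satisfiability Through Ranks}\label{sec:ranks}

Fix a two-way formula $\varphi$, and let $\mV$ be its set of least-fixed-point variables. By adding a vacuous binder, we may assume that $\mV\neq\emptyset$. Let $n=|\varphi|$ and $k=n^2$.

\subsection{Labels}

A label describes one state. It lists the formulas that should hold there and gives them ranks.

\begin{defi}
A \emph{label} over a linear order $\Lambda$ is a pair $\ell=(H,r)$, where $H\subseteq\sub(\varphi)$ and $r:\mV\times\sub(\varphi)\to\Lambda$. The image of $r$ is denoted by $\val(\ell)$; note that $1\leq|\val(\ell)|\leq k$.

For labels $\ell=(H,r)$ and $\ell'=(H',r')$, we write $(\ell,\psi)\safe(\ell',\chi)$, and call this a \emph{safe step}, when $\chi\in H'$ and, for every $X\in\mV$ with $\psi,\chi\in\sub(\fix(X))$,
\[
r(X,\psi)\geq r'(X,\chi),\qquad\text{with strict inequality if }\psi=X.
\]
\end{defi}

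\begin{defi}\label{def:witness}
A label $\ell=(H,r)$ is \emph{consistent} if $H$ contains neither $\false$ nor a pair $p,\neg p$, and for every $\psi\in H$:
\begin{itemize}
\item if $\psi=\psi_1\land\psi_2$, then $(\ell,\psi)\safe(\ell,\psi_i)$ for both $i$;
\item if $\psi=\psi_1\lor\psi_2$, then $(\ell,\psi)\safe(\ell,\psi_i)$ for some $i$;
\item if $\psi=\mu X.\chi$ or $\psi=\nu X.\chi$, then $(\ell,\psi)\safe(\ell,\chi)$; and
\item if $\psi=X$, then $(\ell,\psi)\safe(\ell,\fix(X))$.
\end{itemize}
A consistent label $\ell'=(H',r')$ is a \emph{witness} for $\diam d\chi\in H$ at $\ell$ if:
\begin{enumerate}
\item $(\ell,\diam d\chi)\safe(\ell',\chi)$;
\item $(\ell,[d]\theta)\safe(\ell',\theta)$ for every $[d]\theta\in H$; and
\item $(\ell',[\bar d]\theta)\safe(\ell,\theta)$ for every $[\bar d]\theta\in H'$.
\end{enumerate}
\end{defi}

\subsection{The Token Game}

\begin{defi}
The game $\G(\Lambda)$ is played by Builder and Challenger with labels over $\Lambda$. Builder starts by choosing a consistent label $\ell=(H,r)$ with $\varphi\in H$. Challenger places $k$ numbered tokens on its values, that is, he chooses $x\in\val(\ell)^k$. From $(\ell,x)$, a round is played as follows.
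\begin{enumerate}
\item Challenger chooses a diamond formula $\delta\in H$, and the position becomes $(\ell,x,\delta)$.
\item Builder chooses a witness $\ell'$ for $\delta$ at $\ell$, and the position becomes $(\ell,x,\ell')$.
\item Challenger chooses $x'\in\val(\ell')^k$, and the position becomes $(\ell,x,\ell',x')$. At this position, token $i$ \emph{falls} if $x'_i<x_i$ and \emph{rises} if $x'_i>x_i$.
\item Challenger moves to $(\ell',x')$, where the next round begins.
\end{enumerate}
Builder wins an infinite play if every token that falls infinitely often also rises infinitely often.
\end{defi}

A position mentions at most $2k$ elements of $\Lambda$. Its \emph{shape} results from renaming them $1,2,\ldots$ in increasing order. The shape determines whose turn it is and which tokens fall or rise. The finite game $\Gfin$ has as positions the shapes of the positions of $\G(\Q)$. It has a move from the shape of $u$ to the shape of $u'$ whenever $\G(\Q)$ has a move from $u$ to $u'$, and it has the same winning condition.

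\begin{example}
For $\diam\alpha\true\land\mu X.[\alpha][\bar\alpha]X$, Builder cannot supply a witness for $\diam\alpha\true$: the rank of $\fix(X)$ would have to decrease on a trip to the witness and back. For $\mu X.\diam\alpha X$, she can supply witnesses over $\Q$ forever, but Challenger wins by keeping a token on the rank of $\fix(X)$.
\end{example}

\begin{thm}\label{thm:game}
The following statements are equivalent.
\begin{enumerate}
\item $\varphi$ is satisfiable.
\item Builder wins $\G(\Lambda)$ for some linear order $\Lambda$.
\item Builder wins $\Gfin$.
\item Builder wins $\G(\Q)$.
\end{enumerate}
\end{thm}

For the proof, we first tell Challenger how to place his tokens. Let $A_0,A_1,\ldots$ be nonempty sets of at most $k$ rationals each. A \emph{descent} is a sequence $(v_m)_{m\geq m_0}$ with $v_m\in A_m$ that is non-increasing and not eventually constant.

\begin{defi}[Token rule]
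Place the $k$ tokens so that they cover $A_0$. Given their places on $A_m$, a token at $v$ \emph{claims} the largest element of $A_{m+1}$ that is at most $v$, if there is one. Each claimed element receives the lowest-numbered token that claims it. The remaining tokens are placed, in some fixed manner, so that all of $A_{m+1}$ is covered.
\end{defi}

The last step is possible because the tokens already placed occupy distinct elements and $|A_{m+1}|\leq k$.

\begin{lem}\label{lem:tokens}
If $A_0,A_1,\ldots$ has a descent, then under the token rule some token falls infinitely often and rises only finitely often.
\end{lem}

\begin{proof}
Let $(v_m)_{m\geq m_0}$ be a descent. Call a rational \emph{permanent} if it belongs to all but finitely many $A_m$. There are at most $k$ permanent rationals, and each is either strictly below all the $v_m$ or strictly above all but finitely many of them. After increasing $m_0$, we may thus assume that no interval $[v_m,v_{m_0}]$ contains a permanent rational.

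Let $y_{m_0}=v_{m_0}$, and let $y_{m+1}$ be the largest element of $A_{m+1}$ that is at most $y_m$. By induction, $y_m$ exists and lies in $[v_m,v_{m_0}]$, because $v_{m+1}\leq v_m\leq y_m$ makes $v_{m+1}$ a candidate for $y_{m+1}$. Hence no $y_m$ is permanent, and the non-increasing sequence $(y_m)$ is not eventually constant.

Let $i_m$ be the lowest number of a token on $y_m$ at step $m$. This token claims $y_{m+1}$, so $i_{m+1}\leq i_m$. Therefore $i_m$ is eventually constant, and from then on a single token follows the sequence $(y_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
\textbf{Statement 1 implies statement 2.}
Let $(\M,w_0)\models\varphi$. By Theorem~\ref{thm:evaluation}, Verifier has a positional winning strategy from $(w_0,\varphi)$. Let $P$ be the set of positions that can be reached when she follows it, and let $\to$ be the moves on $P$ that agree with it. Every infinite $\to$-path is the tail of a play that she wins.

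For $X\in\mV$ and $u,u'\in P$, write $u\succ_Xu'$ if some $\to$-path from $u$ to $u'$ stays within $\sub(\fix(X))$ and includes a move from a position with formula $X$. An infinite $\succ_X$-chain would yield a play that Verifier loses. So we can define ordinals by well-founded recursion:
\[
h_X(u)=\sup\{h_X(u')+1\mid u\succ_Xu'\}.
\]
Suppose that $u\to u'$ and that both formulas are in $\sub(\fix(X))$. Then $u'\succ_Xu''$ implies $u\succ_Xu''$, so $h_X(u)\geq h_X(u')$. If the formula of $u$ is $X$, then $u\succ_Xu'$, and the inequality is strict.

For each state $w$, let $\ell_w=(H_w,r_w)$, where $H_w=\{\psi\mid(w,\psi)\in P\}$, and $r_w(X,\psi)$ is $h_X(w,\psi)$ if $\psi\in H_w$ and $0$ otherwise. These are labels over some ordinal $\Lambda$. We have just shown that
\[
(w,\psi)\to(v,\chi)\quad\text{implies}\quad(\ell_w,\psi)\safe(\ell_v,\chi).
\]
The literals and constants in $H_w$ are true at $w$, so each $\ell_w$ is consistent. If Verifier moves from $(w,\diam d\chi)\in P$ to $(v,\chi)$, then $\ell_v$ is a witness for $\diam d\chi$ at $\ell_w$: since $wR_dv$ and $vR_{\bar d}w$, conditions 2 and 3 of Definition~\ref{def:witness} correspond to moves of Refuter.

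Builder starts with $\ell_{w_0}$, keeps track of the current state, and always answers with these witnesses. The tokens lie on ordinals, so a token that eventually stops rising can fall only finitely often. Hence she wins $\G(\Lambda)$.

\medskip\noindent
\textbf{Statement 2 implies statement 3, and statement 3 implies statement 4.}
The rules depend only on comparisons, and every finite linear order embeds in $\Q$. So every move of $\G(\Lambda)$ \emph{projects} to a move of $\Gfin$.

Conversely, let $u$ be a position of $\G(\Lambda)$, and consider a move of $\Gfin$ from the shape of $u$. It comes from a move from $u_1$ to $u_2$ in $\G(\Q)$, together with an order-preserving bijection from the values of $u_1$ to those of $u$. If this map extends to an order embedding of the values of $u_1$ and $u_2$ into $\Lambda$, then the move \emph{lifts} to a move from $u$. This is always so for Challenger's moves, which introduce no new values. When $\Lambda=\Q$, it is also so for Builder's moves, as $\Q$ is dense and has no endpoints.

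Given a winning strategy in $\G(\Lambda)$, Builder wins $\Gfin$ by lifting Challenger's moves and projecting her answers. Given a winning strategy in $\Gfin$, she wins $\G(\Q)$ by projecting his moves and lifting her answers.

\medskip\noindent
\textbf{Statement 4 implies statement 1.}
Fix a winning strategy for Builder in $\G(\Q)$, and let Challenger follow the token rule on the value sets of the successive labels. His only remaining choices are the diamonds, so the resulting plays form a tree $W$. Each node $t$ has a consistent label $\ell_t=(H_t,r_t)$, and $\varphi$ belongs to the label of the root. For each diamond $\delta\in H_t$, the node $t$ has one child $t.\delta$, whose label is a witness for $\delta$ at $\ell_t$. Every infinite branch is a play that Builder wins. By Lemma~\ref{lem:tokens},
\begin{equation}\label{eq:nodescent}
\text{the sets $\val(\ell_t)$ along an infinite branch have no descent.}
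\end{equation}

Make $W$ into a model. Let $V(t)$ be the set of propositional variables in $H_t$, and let $R_\alpha$ consist of all pairs $(t,\,t.\diam\alpha\chi)$ and $(t.\diam{\bar\alpha}\chi,\,t)$ of nodes. The $R_d$-successors of a node $t$ are then its children $t.\diam d\chi$, and also its parent $t'$ if $t$ has the form $t'.\diam{\bar d}\chi$.

We show that Verifier wins the evaluation game from the root and $\varphi$. At a disjunction she takes a safe step, and from $(t,\diam d\chi)$ she moves to $(t.\diam d\chi,\chi)$. By Definition~\ref{def:witness}, every move from a position $(t,\psi)$ with $\psi\in H_t$ is then a safe step. In particular, condition 2 covers a box move to a child, and condition 3 covers a box move to the parent. Thus $\psi\in H_t$ holds throughout the play, and Verifier wins all finite plays.

Suppose that she loses an infinite play $(t_j,\psi_j)_{j\geq0}$ because of $X\in\mV$, and let $q_j=r_{t_j}(X,\psi_j)$. The play eventually stays within $\sub(\fix(X))$ and visits $X$ infinitely often. So, from some point on, $(q_j)$ is non-increasing and decreases infinitely often. It therefore takes each value only finitely often. Since each node has finitely many values, the play visits each node only finitely often.

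Let $s_0$ be the root. Given $s_m$, let $j_m$ be the time of the last visit to $s_m$, and let $s_{m+1}$ be the node visited next. The play only moves along edges of the tree and never returns to $s_0,\ldots,s_m$ after time $j_m$. By induction, $s_{m+1}$ is therefore a child of $s_m$, and $j_{m+1}>j_m$. Hence $s_0,s_1,\ldots$ is a branch, and for large $m$ the values $q_{j_m}\in\val(\ell_{s_m})$ form a descent. This contradicts~\eqref{eq:nodescent}. So Verifier wins, and $\varphi$ holds at the root by Theorem~\ref{thm:evaluation}.
\end{proof}

\subsection{Complexity Results}

\begin{cor}\label{cor:twoway}
The satisfiability of a two-way formula of size $n$ can be decided in time $2^{O(n^4\log n)}$.
\end{cor}

\begin{proof}
A position of $\Gfin$ is given by its kind, at most two subsets of $\sub(\varphi)$, at most one diamond, and at most $4k$ numbers from $\{1,\ldots,2k\}$. There are thus $N=2^{O(k\log k)}$ positions. The moves are checked by comparing these numbers, so the game can be constructed in time $2^{O(k\log k)}$. It is a Streett game with $k$ pairs, where $F_i$ and $G_i$ are the sets of positions at which token $i$ falls and rises, respectively. By Theorem~\ref{thm:streett}, it can be solved in time $2^{O(k^2\log k)}$. The claim follows from Theorem~\ref{thm:game}, as $k=n^2$.
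\end{proof}

\begin{thm}\label{thm:main}
For every logic $\LG$, $\LG$-satisfiability is in $\EXP$, and in particular in $\EEXP$. This remains true when the agents and their frame conditions are part of the input.
\end{thm}

\begin{proof}
Given $\varphi$ and $\LG$, Section~\ref{sec:translation} constructs in polynomial time a two-way formula of size $O(|\varphi|+|\act|)$ that is satisfiable if and only if $\varphi$ is $\LG$-satisfiable. Apply Corollary~\ref{cor:twoway}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that a single finite game decides satisfiability for all the logics in the family in exponential time. This matches the $\EXP$ lower bounds recorded in~\cite{AAAFI}, including those for multi-agent logics with $B$ or $5$, where that paper left a gap between $\EXP$ and $\EEXP$. As satisfiability for the $\mu$-calculus is $\EXP$-hard~\cite{FL}, it also follows that each of these logics reduces to the $\mu$-calculus in polynomial time, whereas the general translation of~\cite{AAAFI} is exponential.

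\paragraph{Future work.}
Our only use of the frame conditions is Lemma~\ref{lem:programs}, so the proof applies to other classes of frames for which programs with those two properties exist. We have not tried to optimize the exponent in Corollary~\ref{cor:twoway}. We also leave open whether the game can recover the sharper bounds known for single agents, such as the $\mathsf{PSPACE}$ bound of~\cite{AAAFI} for transitive frames.

\end{document}
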